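# Sharp bounds on strong gravitational lensing by phantom and ordinary black holes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study how the sign of the null energy affects lensing by static, spherically symmetric objects in Einstein gravity. When the null energy condition holds outside the outermost photon sphere, we prove that the exact deflection angle is at least that of the Schwarzschild black hole with the same critical impact parameter, and at most that of the one with the same mass. For phantom matter both inequalities are reversed. They hold for every ray that turns outside the photon sphere. For positive-mass black holes supported by a phantom scalar with an arbitrary potential, we also find the optimal bounds on the strong-field limit coefficient $\bar b$,
$$\log[216(199-60\sqrt{11})]-\arccos\tfrac{5}{27}<\bar b\le\log[216(7-4\sqrt3)]-\pi .$$
The relative separation $s/\theta_\infty$ of the relativistic images therefore distinguishes phantom from ordinary matter without knowledge of the mass, the distance or the potential.

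## I. Introduction

The accelerated expansion of the Universe is usually attributed to dark energy. If its pressure-to-density ratio is below $-1$, it violates the null energy condition (NEC), and its simplest model is a phantom scalar, whose kinetic term has the reversed sign [1]. Bronnikov and Fabris [2] showed that such a field can support regular black holes. The potential of the field is unknown, so a useful observational signature should not depend on it.

Strong lensing is a natural place to look for one. Darwin [3] found that the Schwarzschild deflection angle diverges at the photon sphere, and Virbhadra and Ellis [4] described the resulting relativistic images. Bozza [5] reduced their properties to a critical impact parameter $u_{\rm ps}$ and two coefficients $\bar a,\bar b$, and Tsukamoto [6] refined the method. Gyulchev and Stefanov [7] treated phantom dilaton black holes. Ding *et al.* [8], and independently Eiroa and Sendra [9], treated the Bronnikov–Fabris black hole. They obtained $\bar a=1$ and enlarged relativistic rings, and found numerically that $\bar b$ decreases with the phantom constant. Shaikh and Kar [10] noticed, in a family of wormholes, that the images are more closely spaced when the energy conditions fail. Each of these results concerns a particular family of metrics.

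Model-independent results have concerned the photon sphere itself. Hod [11] bounded its radius. Yang and Lü [12] proved $u_{\rm ps}\le3\sqrt3M$ under the weak and strong energy conditions (see also [13]). Igata [14] expressed $\bar a$ through the matter at the photon sphere, which explains why scalar fields give $\bar a=1$; in his formulas $\bar b$ still contains an integral that must be evaluated model by model. Walia, Georgiev and Chan [15] derived bounds on photon-ring observables from the energy conditions. They pointed out that the ring demagnification tests the tangential NEC but cannot separate scalar hair from vacuum.

Here we bound the whole deflection function by the sign of the null energy alone, and we find the optimal bounds on $\bar b$ over all phantom potentials. To our knowledge neither has been done before.

In Sec. II we define the spacetimes considered. In Sec. III we prove the bounds on the deflection angle and on $\bar b$. Section IV treats time delays, Sec. V treats the lensing observables, and Sec. VI is a summary. The Appendix verifies the differential identities used in the proofs.

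## II. Phantom black holes and the null energy condition

We set $G=c=1$ and write the metric as
$$ds^2=-f(r)dt^2+\frac{dr^2}{f(r)}+R(r)^2(d\theta^2+\sin^2\theta\,d\varphi^2).\tag{2.1}$$
A prime denotes $d/dr$. Throughout, the spacetime is asymptotically flat with mass $M>0$:
$$R=r+o(1),\quad R'=1+o(r^{-1}),\quad f=1-\frac{2M}{r}+o(r^{-1}),\quad f'=\frac{2M}{r^2}+o(r^{-2}).\tag{2.2}$$

The photon potential is $U=f/R^2$. We assume an outermost photon sphere $r_{\rm ps}$. This means that $f$ and $R$ are positive and $C^2$ on $[r_{\rm ps},\infty)$, that $U'(r_{\rm ps})=0$, and that $U'<0$ for $r>r_{\rm ps}$. We put
$$u_{\rm ps}=U_{\rm ps}^{-1/2},\qquad m_*=\frac{u_{\rm ps}}{3\sqrt3}.\tag{2.3}$$
Thus $m_*$ is the mass of the Schwarzschild black hole with the same critical impact parameter.

Let $\rho$, $p_r$ and $p_t$ be the energy density and the radial and tangential pressures. Two of the Einstein equations read
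$$\sigma_r\equiv\frac{4\pi R^4}{f}(\rho+p_r)=-R^3R'',\qquad \sigma_t\equiv8\pi R^2(\rho+p_t)=1+\tfrac12(R^4U')'.\tag{2.4}$$
We call the lens *ordinary* ($\epsilon=+1$) or *phantom* ($\epsilon=-1$) if
$$\epsilon\sigma_r\ge0\quad\text{and}\quad\epsilon\sigma_t\ge0\qquad\text{for }r\ge r_{\rm ps}.\tag{2.5}$$
The first case is the NEC, and the second is its reverse. A phantom lens may have a throat outside the photon sphere. If $\sigma_r=\sigma_t=0$ outside some radius, then (2.2) and (2.4) make the metric Schwarzschild there.

The main example is a static scalar field $\phi(r)$ with Lagrangian
$$L=\frac{\sqrt{-g}}{16\pi}\left[{}^{(4)}\!R-\epsilon\,g^{ab}\phi_{,a}\phi_{,b}-2V(\phi)\right].\tag{2.6}$$
For every $V$ it has $\sigma_t=0$ and $2R''/R=-\epsilon\phi'^2$, so (2.5) holds. We call such a solution a *scalar lens*. Integrating $\sigma_t=0$ gives the known quadrature [2,16]
$$U(r)=\int_r^\infty\frac{2(x-3M)}{R(x)^4}\,dx,\qquad r_{\rm ps}=3M.\tag{2.7}$$
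Conversely, a smooth positive $R$ with $R''>0$ and the falloff (2.2) gives a phantom solution through (2.7). The field is then monotonic, and $V$ is determined by $(R^2f')'=-2R^2V$.

A *phantom scalar black hole* is a scalar lens with $\epsilon=-1$ that extends, with $R>0$, to a finite $r_h$ where $f(r_h)=0$. The black hole studied in [8,9] has
$$R^2=r^2+b^2,\tag{2.8}$$
where $b$ is the phantom constant.

## III. Deflection angle in phantom and ordinary black hole spacetimes

### A. Comparison with the Schwarzschild black hole

Introduce the coordinate $w=\int_r^\infty dr/R^2$, which increases inward from $0$ to $w_{\rm ps}$. A dot denotes $d/dw$. Define
$$P=\tfrac12\dot U,\qquad \gamma=RR',\qquad k=P\gamma .\tag{3.1}$$
Then $P>0$ on $(0,w_{\rm ps})$, and (2.4) becomes
$$\dot P=2k-1+\sigma_t,\qquad \dot\gamma=-\gamma^2+\sigma_r.\tag{3.2}$$
For $\epsilon=+1$ the function $R$ is concave, so $R'\ge1$ and $\gamma>0$. For $\epsilon=-1$ it is convex, so the set where $\gamma>0$ is an interval starting at $w=0$.

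A ray with impact parameter $u>u_{\rm ps}$ turns at the point $w_0$ where $U=E\equiv u^{-2}$. Its deflection angle satisfies
$$\alpha(u)+\pi=2\Phi(w_0)=\int_0^E\frac{dU}{P\sqrt{E-U}},\qquad \Phi(w)=\int_0^w\frac{d\tilde w}{\sqrt{E-U}}.\tag{3.3}$$
Let $\alpha_S(u;m)$ be the Schwarzschild deflection angle for mass $m$, with $\alpha_S=+\infty$ for $u\le3\sqrt3m$.

**Theorem 1.** *For every $u>u_{\rm ps}$, an ordinary lens satisfies*
$$m_*\le M,\qquad \alpha_S(u;m_*)\le\alpha(u)\le\alpha_S(u;M),\tag{3.4}$$
*and a phantom lens satisfies*
$$m_*\ge M,\qquad \alpha_S(u;M)\le\alpha(u)\le\alpha_S(u;m_*).\tag{3.5}$$
*If $m_*=M$, or if $\alpha(u)=\alpha_S(u;m_*)$ for a single $u$, the metric is Schwarzschild for $r\ge r_{\rm ps}$. If $\alpha(u)=\alpha_S(u;M)$ for a single $u$, it is Schwarzschild outside the turning point of that ray.*

The proof uses three lemmas. For the first, define
$$H=U+P^2\chi(k),\qquad \chi(k)=\frac{3-2k}{3(1-k)^2}.\tag{3.6}$$
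The function $\chi$ is strictly increasing for $k<1$, and
$$\frac{1+2k}{3}+k^2\chi(k)=\frac1{3(1-k)^2}.\tag{3.7}$$
One may think of $H$ as the height that the photon barrier would reach if $\sigma_r$ and $\sigma_t$ vanished further in.

**Lemma 1.** *On $(0,w_{\rm ps}]$ we have $k<1$, the function $\epsilon H$ is nondecreasing, and*
$$\frac{\epsilon}{27M^2}\le\epsilon H\le\frac{\epsilon}{27m_*^2}.\tag{3.8}$$
*If $H(w)=U_{\rm ps}$, then $\sigma_r=\sigma_t=0$ on $(w,w_{\rm ps})$.*

*Proof.* Equations (3.2) give (see the Appendix)
$$\frac{d}{dw}[R(1-k)]=-R(\gamma\sigma_t+P\sigma_r).\tag{3.9}$$
The quantity $R(1-k)/3$ is the mass function of Yang and Lü [12], and it tends to $M$ at infinity. For $\epsilon=+1$ it is nonincreasing in $w$ and ends at $R(r_{\rm ps})/3>0$, so $k<1$. For $\epsilon=-1$ it is at least $M$ while $\gamma>0$, and afterwards $k\le0$.

A second computation in the Appendix gives
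$$\dot H=\frac{2P\left[(3-3k+k^2)\sigma_t+(2-k)P^2\sigma_r\right]}{3(1-k)^3}.\tag{3.10}$$
The coefficients of $\sigma_t$ and $\sigma_r$ are positive on $(0,w_{\rm ps})$. At infinity $P\sim1/r$ and $1-k\sim3M/r$, so $H\to1/(27M^2)$. At the photon sphere $H=U_{\rm ps}=1/(27m_*^2)$. ∎

In particular, the bound $u_{\rm ps}\le3\sqrt3M$ of [12] needs only the NEC.

Next we match a Schwarzschild solution to the pair $(U,P)$ at each point. For mass $m>0$ that solution has $U=w^2-2mw^3$ and $P=w-3mw^2$. Its branch outside the photon sphere defines a function $P_m(U)$ for $0<U<1/(27m^2)$. For a general lens set
$$v=\sqrt{P^2+3U}-P,\qquad \mu=\frac{v-P}{3v^2},\tag{3.11}$$
so that
$$3U=v^2+2Pv,\qquad U=v^2-2\mu v^3,\qquad P=v-3\mu v^2.\tag{3.12}$$
At the photon sphere $\mu=m_*$. At infinity (2.2) gives $Rv=1+o(1/r)$ and $RP=1-3M/r+o(1/r)$, so $\mu\to M$.

Differentiating (3.12) and eliminating $dv$ gives
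$$2v^2(P+v)\,d\mu=(2P/v-1)\,dU-2P\,dP .$$
Thus $\mu$ strictly decreases with $P$ at fixed $U$. It follows that $P_m(U)$ strictly decreases with $m$, and that
$$\operatorname{sign}(\mu-m)=\operatorname{sign}\big(P_m(U)-P\big).\tag{3.13}$$
Along the solution, the same relation and (3.2) give
$$\dot\mu=-\frac{P\,[\sigma_t+2P(\gamma-1/v)]}{v^2(P+v)}.\tag{3.14}$$

**Lemma 2.** *On $(0,w_{\rm ps})$:*

*(a) $\epsilon\mu\le\epsilon M$ everywhere.*

*(b) Where $\epsilon(\gamma v-1)\ge0$ we have $\epsilon\mu\ge\epsilon m_*$, and $\mu=m_*$ at such a point implies $H=U_{\rm ps}$.*

*Proof.* The condition $\mu>0$ is equivalent to $P/v<1$. When it holds, (3.7) and (3.12) give $U+P^2\chi(P/v)=1/(27\mu^2)$. Since $\chi$ is increasing,
$$\operatorname{sign}\Big(H-\frac1{27\mu^2}\Big)=\operatorname{sign}(\gamma v-1)\qquad(\mu>0).\tag{3.15}$$
Note also that $\gamma v\ge1$ implies $P/v\le k<1$, and hence $\mu>0$.

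(a) Suppose that $\epsilon\mu>\epsilon M$ on a maximal open interval. At its left end $\mu\to M$.

We claim that $\epsilon(\gamma v-1)>0$ on this interval. At a point where this fails, $\mu>0$: for $\epsilon=+1$ because $\mu>M$, and for $\epsilon=-1$ because $\gamma v\ge1$. Equations (3.15) and (3.8) then give $\epsilon/(27\mu^2)\ge\epsilon H\ge\epsilon/(27M^2)$, which contradicts $\epsilon\mu>\epsilon M$.

By the claim and (3.14), $\epsilon\mu$ is nonincreasing on the interval. It therefore cannot exceed $\epsilon M$.

(b) Again $\mu>0$: for $\epsilon=+1$ because $\gamma v\ge1$, and for $\epsilon=-1$ by (a). Equations (3.15) and (3.8) give $\epsilon/(27\mu^2)\le\epsilon H\le\epsilon/(27m_*^2)$, which proves both statements. ∎

Where $\gamma>0$, the sign of $\gamma v-1$ is that of the radial pressure, because
$$8\pi R^2p_r=3U\gamma^2-1-2k=(\gamma v-1)(\gamma v+1+2k).\tag{3.16}$$
A division of the exterior by the sign of $p_r$ was also used in [12]. Condition (2.5) does not fix this sign, so Lemma 2(b) need not apply along the whole ray. For the remaining part we compare accumulated angles. Where $\gamma>0$ and $w\le w_0$, define
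$$\Psi(w)=\int_0^1\frac{dx}{\sqrt Q},\qquad Q=(E-U)\gamma^2+\tfrac13(1-x)^2(1+2x)+\tfrac23k(1-x^3).\tag{3.17}$$
This is the angle that the ray would have swept if $\sigma_r$ and $\sigma_t$ vanished further out.

**Lemma 3.** *If $0<w\le w_0$ and $\gamma(w)>0$, then $\epsilon\Phi(w)\ge\epsilon\Psi(w)$. Equality holds exactly when $\sigma_r=\sigma_t=0$ on $(0,w)$.*

*Proof.* We have $\gamma>0$ on all of $(0,w]$. The Appendix shows that
$$\dot Q=\gamma(x\,\partial_xQ-2Q)+2S,\qquad S=(E-U)\gamma\sigma_r+\tfrac13(1-x^3)(\gamma\sigma_t+P\sigma_r).\tag{3.18}$$
Hence $\partial_wQ^{-1/2}=\gamma\,\partial_x(xQ^{-1/2})-SQ^{-3/2}$. The first term integrates over $x$ to $(E-U)^{-1/2}=\dot\Phi$. Before the turning point, therefore,
$$\frac{d}{dw}(\Phi-\Psi)=\int_0^1SQ^{-3/2}dx,\qquad \epsilon S\ge0 .$$
As $w\to0$, both $\Phi$ and $\Psi\le1/(\gamma\sqrt{E-U})$ tend to zero. The bound $Q\ge\frac23k(1-x^3)$ gives continuity of $\Psi$ at $w_0$ when $\gamma(w_0)>0$. ∎

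*Proof of Theorem 1.* The statements comparing $m_*$ with $M$ follow from Lemma 1.

*Comparison at equal mass.* Lemma 2(a) and (3.13) give $\epsilon/P\le\epsilon/P_M(U)$. Inserting this in (3.3) proves the inequality for $u>3\sqrt3M$. Smaller $u$ occur only for $\epsilon=+1$, where the bound is $+\infty$.

Equality forces $P=P_M(U)$ on $(0,w_0)$, so $\mu=M$ and $v=w$ there. Integrating $d(1/\gamma)/dw=1-\sigma_r/\gamma^2$ from $w=0$ gives $\epsilon(\gamma-1/w)\ge0$ while $\gamma>0$, and this inequality is trivial if $\gamma\le0$. The two terms in (3.14) thus have the same sign, and both must vanish. Hence $\sigma_t=0$ and $\gamma=1/w$, which gives $\sigma_r=0$.

*Comparison at equal $u_{\rm ps}$.* Put $2\Phi_*=\alpha_S(u;m_*)+\pi$. We must show that $\epsilon\Phi(w_0)\ge\epsilon\Phi_*$.

**Case 1:** $\epsilon(\gamma v-1)<0$ at $w_0$. For either sign of $\epsilon$ we have $\gamma>0$ there, so $0<k<1$. Since $U=E$, the value $\Psi(w_0)$ depends only on $k$. Call it $G(k)$; by (3.17), $G$ is strictly decreasing.

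Lemma 3 applied to the Schwarzschild metric of mass $m_*$ gives $\Phi_*=G(k_*)$, where $k_*\in(0,1)$ solves
$$c(k_*)=E/U_{\rm ps},\qquad c(k)\equiv(1-k)^2(1+2k).$$
For the actual lens at $w_0$,
$$\frac EH=\frac{U\gamma^2}{U\gamma^2+k^2\chi(k)} .$$
At fixed $k$ the right side increases with $U\gamma^2$. By (3.7) it equals $c(k)$ when $3U\gamma^2=1+2k$. Equations (3.8) and (3.16) therefore give
$$\epsilon\,c(k_*)\le\epsilon E/H<\epsilon\,c(k).$$
Both $c$ and $G$ are strictly decreasing on $(0,1)$. With Lemma 3 we obtain $\epsilon\Phi(w_0)\ge\epsilon G(k)>\epsilon\Phi_*$.

**Case 2:** $\epsilon(\gamma v-1)\ge0$ at $w_0$. Let $w_1$ be the infimum of those $w>0$ for which this inequality holds on all of $[w,w_0]$. Put $U_1=U(w_1)$. Lemma 2(b) and (3.13) give
$$\epsilon[\Phi(w_0)-\Phi(w_1)]\ge\epsilon\int_{U_1}^{E}\frac{dU}{2P_{m_*}\sqrt{E-U}}.\tag{3.19}$$
If $w_1=0$, this is the required inequality.

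If $w_1>0$, then $\gamma v=1$ at $w_1$ by continuity. With $\mu_1=\mu(w_1)$, Eqs. (3.12) and (3.17) give $v^2Q=E-(vx)^2+2\mu_1(vx)^3$ at that point. Hence $\Psi(w_1)$ is an angle swept in the Schwarzschild metric of mass $\mu_1$. Lemmas 3 and 2(b) give
$$\epsilon\Phi(w_1)\ge\epsilon\int_0^{U_1}\frac{dU}{2P_{\mu_1}\sqrt{E-U}}\ge\epsilon\int_0^{U_1}\frac{dU}{2P_{m_*}\sqrt{E-U}}.\tag{3.20}$$
Adding (3.19) and (3.20) proves the inequality.

Equality can occur only in Case 2. It requires $\mu=m_*$ at all positive $w$ in $[w_1,w_0]$, so Lemmas 2(b) and 1 give $\sigma_r=\sigma_t=0$ on $(w_1,w_{\rm ps})$. If $w_1>0$, equality in Lemma 3 gives the same on $(0,w_1)$. ∎

### B. Strong-field limit coefficients

The coefficients $\bar a$ and $\bar b$ are defined by [5]
$$\alpha(u)=-\bar a\log\Big(\frac{u}{u_{\rm ps}}-1\Big)+\bar b+o(1).\tag{3.21}$$
Scalar lenses have $\bar a=1$ [14], which is recovered below. The Schwarzschild value of $\bar b$ is
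$$\bar b_S=\log[216(7-4\sqrt3)]-\pi\approx-0.4002 .$$

**Theorem 2.** *Let the potential $V$ be arbitrary.*

*(a) Every scalar lens satisfies $\epsilon(\bar b-\bar b_S)\ge0$, with equality only if it is Schwarzschild for $r\ge r_{\rm ps}$. If $\epsilon=-1$, then $\alpha(u)$ is strictly decreasing.*

*(b) Every phantom scalar black hole satisfies*
$$\bar b>\bar b_{\min}\equiv\log[216(199-60\sqrt{11})]-\arccos\tfrac5{27}\approx-1.9957,\tag{3.22}$$
*and $\bar b_{\min}$ is the infimum of $\bar b$ over this class.*

*Proof of (a).* Put $h=r-3M$, so that $P=h/R^2$. Where $R'>0$, replace $R$ in (2.7) by its tangent line at $r$. Concavity or convexity gives
$$\epsilon U\ge\epsilon\int_0^\infty\frac{2(h+x)\,dx}{(R+R'x)^4}=\frac\epsilon3\Big(\frac{2P}{\gamma}+\frac1{\gamma^2}\Big).$$
By (3.12) this says $\epsilon(\gamma v-1)\ge0$. Where $R'\le0$ the same inequality is trivial. Lemma 2(b) thus applies everywhere, and
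$$\epsilon/P\ge\epsilon/P_{m_*}(U).\tag{3.23}$$

Let $\Delta=U_{\rm ps}-U$. Equation (2.7) gives $P=\sqrt\Delta\,[1+O(\sqrt\Delta)]$, so $1/P-\Delta^{-1/2}$ is bounded near the photon sphere. Also
$$\int_0^E\frac{dU}{\sqrt{\Delta(E-U)}}=2\,\mathrm{artanh}\frac{u_{\rm ps}}{u}=\log2-\log\Big(\frac u{u_{\rm ps}}-1\Big)+o(1).$$
Subtract this from (3.3), substitute $U=Ex$, and use dominated convergence. We find $\bar a=1$ and
$$\bar b=\log2-\pi+\int_0^{U_{\rm ps}}\Big(\frac1P-\frac1{\sqrt\Delta}\Big)\frac{dU}{\sqrt\Delta}.\tag{3.24}$$
The sign of $\bar b-\bar b_S$ follows from (3.23). Equality forces $P=P_{m_*}$, and Theorem 1 then applies.

For $\epsilon=-1$, Eq. (3.14) shows that $\mu\ge M$ is nondecreasing in $w$. Put $z=3\mu v\in(0,1)$. Then
$$27\mu^2U=z^2(3-2z),\qquad \frac{P^2}{U}=\frac{3(1-z)^2}{3-2z}<1.\tag{3.25}$$
So $z$, and with it $\sqrt U/P$, strictly increases with $U$. Writing (3.3) as
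$$\alpha+\pi=\int_0^1\frac{\sqrt U}{P}\bigg|_{U=Ex}\frac{dx}{\sqrt{x(1-x)}}$$
shows that $\alpha$ strictly increases with $E$.

*Proof of (b).* At the horizon (2.7) gives $U_{\rm ps}=\int_{r_h}^{3M}2(3M-r)R^{-4}dr$. If $R'(3M)<0$, bounding $R$ below by its tangent line at $3M$ yields $U_{\rm ps}<1/(3\gamma_{\rm ps}^2)$. In all cases, therefore,
$$\gamma_{\rm ps}>-3m_* .\tag{3.26}$$

Fix $r>3M$. Put $y=R(r)/R_{\rm ps}$, and now define $z>1$ by $3m_*P=z(z-1)$. Since $R$ lies above its tangent line at $3M$,
$$y\ge1+\gamma_{\rm ps}Py^2\ge1-z(z-1)y^2 ,$$
which implies $y\ge1/z$. Since $R$ lies below its chord on $[3M,r]$,
$$\Delta\ge\int_0^h\frac{2x\,dx}{[R_{\rm ps}+(R-R_{\rm ps})x/h]^4}=\frac{P^2y(y+2)}3\ge U_{\rm ps}(z-1)^2(1+2z).\tag{3.27}$$

Define a decreasing function $P_{\rm in}(U)$ parametrically by
$$U=U_{\rm ps}\,z^2(3-2z),\qquad P_{\rm in}=\frac{z(z-1)}{3m_*},\qquad 1\le z\le\tfrac32 .$$
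This is $|P|$ for the Schwarzschild metric between its photon sphere and its horizon. Inequality (3.27) says that $P\le P_{\rm in}(U)$. Together with (3.23) and (3.25),
$$P_{m_*}(U)\le P\le P_{\max}(U)\equiv\min\{\sqrt U,\;P_{\rm in}(U)\}.\tag{3.28}$$
The two branches of $P_{\max}$ meet at $z=4/3$, where $U=\frac{16}{27}U_{\rm ps}$.

We now insert $P_{\max}$ in (3.24). The branch $\sqrt U$ contributes $2\arcsin\sqrt{16/27}=\pi-\arccos\frac5{27}$ to $\int dU/(P\sqrt\Delta)$. On the other branch,
$$\frac{dU}{P_{\rm in}\sqrt\Delta}=2\,d\log\Lambda,\qquad \Lambda=\frac{\sqrt{1+2z}+\sqrt3}{\sqrt{1+2z}-\sqrt3}.$$
Here $\Lambda=10+3\sqrt{11}$ at $z=4/3$, and $\Lambda^2\Delta/U_{\rm ps}\to108$ as $z\to1$. The result is
$$\log216-2\log(10+3\sqrt{11})-\arccos\tfrac5{27}=\bar b_{\min}.$$
The inequality (3.22) is strict because $P<\sqrt U$.

To prove optimality, take $0<\kappa<1/3$, $\eta>0$ and
$$R=\tfrac12\Big[r+\ell+\sqrt{(r-\ell)^2+\eta^2}\Big],\qquad \ell=1+\kappa(1-r).\tag{3.29}$$
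This function is smooth and positive, has $R''>0$, and has the required falloff. It therefore defines a phantom solution for each $M>0$.

In the limit $M,\eta\to0$ we have $R=\max\{r,\ell\}$, and
$$U_{\rm ps}=1+\frac{3+2\kappa}{3(1+\kappa)^2},\qquad \gamma_{\rm ps}=-\kappa(1+\kappa),\qquad 3U_{\rm ps}\gamma_{\rm ps}^2=\kappa^2(3\kappa^2+8\kappa+6)<1 .$$
Hence $U(-\infty)=U_{\rm ps}-1/(3\gamma_{\rm ps}^2)<0$. By dominated convergence in (2.7), $U(-\infty)$ stays negative for small positive $M$ and $\eta$. These solutions therefore have horizons.

At $\kappa=1/3$ the limiting profile has $U_{\rm ps}=27/16$ and $\gamma_{\rm ps}=-3m_*$. It has $P=\sqrt U$ for $r>1$, and for $0<r<1$ every estimate leading to (3.27) is an equality. Thus $P=P_{\max}$.

Letting $M,\eta\to0$ and then $\kappa\to1/3$, the function $P/\sqrt{U_{\rm ps}}$ of $U/U_{\rm ps}$ converges pointwise to this profile. The bounds (3.28) dominate the integrand of (3.24), so $\bar b\to\bar b_{\min}$. ∎

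### C. The Bronnikov–Fabris black hole

For the metric (2.8), the decrease of $\bar b$ found numerically in [8,9] can be proved, and it extends to the whole deflection function.

**Proposition 3.** *At each fixed $u/u_{\rm ps}>1$, the deflection angle of (2.8) strictly decreases with $b/M$. As $b/M$ runs from $0$ to $\infty$, $\bar b$ strictly decreases from $\bar b_S$ to the Ellis wormhole value $3\log2-\pi$.*

*Proof.* Here $r=b\cot(bw)$. Put $\delta=\arctan(b/3M)$ and $\zeta=2bw-\delta\in(-\delta,\delta)$. Then
$$P=\frac{\cos\zeta-\cos\delta}{2b\sin\delta},\qquad \frac{dP^2}{dU}=-Y,\qquad Y\equiv\frac{\sin\zeta}{\sin\delta}.$$
The variable $X=2U/U_{\rm ps}-1$ is odd in $\zeta$. For $0<Y<1$, the relation $dU=P\,d\zeta/b$ gives
$$X(Y)=\frac{\int_0^Yg\,dY}{\int_0^1g\,dY},\qquad g=\frac{1-Y^2}{C(C+\cos\delta)},\qquad C=\sqrt{1-Y^2\sin^2\delta}.$$
The logarithmic derivative
$$\partial_Y\log g=-\frac{2Y}{1-Y^2}+\frac{Y\sin^2\delta}{C}\Big(\frac1C+\frac1{C+\cos\delta}\Big)$$
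strictly increases with $\delta\in(0,\pi/2)$. For $\delta_2>\delta_1$, the ratio $g_2/g_1$ is therefore increasing. The normalized densities cross exactly once, and $X_2(Y)<X_1(Y)$.

Thus $Y$ increases with $\delta$ at fixed $X\in(0,1)$, and so does $P^2/U_{\rm ps}=\frac12\int_{|X|}^1Y\,dX$. Monotonicity now follows from (3.3) and (3.24).

The limit $\delta\to0$ is the Schwarzschild profile. At $\delta=\pi/2$ we have $X=Y$ and $P^2=U\Delta/U_{\rm ps}$, for which (3.24) gives $3\log2-\pi$. ∎

In particular, the upper bound $\bar b_S$ is also optimal among nonvacuum phantom black holes.

## IV. Time delay in phantom black hole spacetimes

Consider rays joining a fixed source radius to a fixed observer radius, with travel time $T(u)$ and total swept angle $\Theta(u)$. The geodesic equations give
$$T-u\Theta=W(u)\equiv\sum_{\rm legs}\int\frac{\sqrt{1-u^2U}}{f}\,dr,\qquad \frac{dW}{du}=-\Theta ,$$
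and hence the standard relation $dT=u\,d\Theta$. For a distant source and observer, $\Theta\to\alpha+\pi$.

For a phantom scalar lens, $\alpha(u)$ has an inverse $u(\alpha)$ on $(0,\infty)$ by Theorems 1 and 2. The delay between the relativistic rings of orders $n$ and $l>n$ is therefore
$$T_{ln}=\int_{2\pi n}^{2\pi l}u(\alpha)\,d\alpha .\tag{4.1}$$
Its leading approximation is the familiar $2\pi(l-n)u_{\rm ps}$ [17].

Let $\lambda(\alpha)$ be the value of $u/u_{\rm ps}$ at which a Schwarzschild black hole deflects light by $\alpha$. Equation (3.5) gives $3\sqrt3M\lambda\le u(\alpha)\le3\sqrt3m_*\lambda$. If $T^S_{ln}$ is the Schwarzschild delay for mass $M$, it follows that
$$1\le\frac{T_{ln}}{T^S_{ln}}\le\frac{u_{\rm ps}}{3\sqrt3M}.\tag{4.2}$$
Whatever its potential, a phantom scalar never shortens these delays. It lengthens them by at most the factor by which it enlarges $u_{\rm ps}$.

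## V. Estimation of observational lensing parameters

For a distant source and observer, an image appears at $\theta=u/D_{\rm OL}$, where $D_{\rm OL}$ is the distance to the lens. The $n$th relativistic Einstein ring $\theta_n$ has $\alpha=2\pi n$. We consider the rings formed outside the outermost photon sphere, which accumulate at $\theta_\infty=u_{\rm ps}/D_{\rm OL}$.

Let the superscript $S$ refer to a Schwarzschild lens of the same mass and distance. Since $\alpha_S$ decreases with $u$, Theorem 1 gives, for every such ring,
$$\text{ordinary:}\quad\theta_n\le\theta_n^S,\quad\frac{\theta_n}{\theta_\infty}\ge\lambda(2\pi n);\qquad\quad\text{phantom:}\quad\theta_n\ge\theta_n^S,\quad\frac{\theta_n}{\theta_\infty}\le\lambda(2\pi n).\tag{5.1}$$
No strong-field expansion enters here. The ring enlargement found in [8,9] is thus a property of all phantom lenses. The bounds on $\theta_n/\theta_\infty$ contain neither $M$ nor $D_{\rm OL}$.

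In the strong-field approximation, the separation $s=\theta_1-\theta_\infty$ is $\theta_\infty e^{(\bar b-2\pi)/\bar a}$, and the flux ratio of the first image to all the others is $\mathcal R=e^{2\pi/\bar a}$ [5]. Table I collects the resulting values.

**Table I.** Bounds on the observables. Decimals are rounded values of the strong-field formulas. The last column is known [14,15].

| Lens | $\theta_\infty/\theta_\infty^S$ | $10^3\,s/\theta_\infty$ | $\mathcal R$ |
|---|---|---|---|
| Any matter obeying the NEC | $\le1$ | $\ge1.25$ | $\le e^{2\pi}$ |
| Schwarzschild | $1$ | $1.25$ | $e^{2\pi}$ |
| Phantom scalar black hole, any $V$ | $\ge1$ | between $0.254$ and $1.25$ | $e^{2\pi}$ |

Within static, spherically symmetric Einstein gravity, a value of $s/\theta_\infty$ below the Schwarzschild one proves that the NEC fails somewhere outside the photon sphere. This test is sensitive to phantom scalars, which leave $\mathcal R$ unchanged. A measured $\bar b\le\bar b_{\min}$ would exclude phantom scalar black holes for all potentials at once.

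The values tabulated in [8] agree with these bounds. They correspond to $s/\theta_\infty\approx0.98\times10^{-3}$ for the phantom black hole with $b/2M=2.3$, and to $2.57\times10^{-3}$ for the Reissner–Nordström black hole with charge $q/2M=0.4$.

For the Galactic Center, the Schwarzschild value quoted in [9] is $\theta_\infty\approx26.5\,\mu$as. At this angular size, ordinary matter requires $s\gtrsim0.033\,\mu$as, while a phantom scalar black hole requires $0.0067\,\mu\text{as}\lesssim s\lesssim0.033\,\mu$as. These separations are far below present resolution.

## VI. Summary

We have shown that the exact deflection angle of an ordinary or phantom lens lies between two Schwarzschild angles, one fixed by the mass and the other by the critical impact parameter. The sign of the null energy decides their order.

Compared with a Schwarzschild black hole of the same mass, a phantom scalar with any potential (i) enlarges the relativistic rings, (ii) packs them more tightly relative to $\theta_\infty$, and (iii) lengthens the delays between them. If the lens has a horizon, the packing is limited by the optimal bounds $\bar b_{\min}<\bar b\le\bar b_S$.

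The proofs assume a static, spherically symmetric, asymptotically flat lens of positive mass. They do not cover rotation or matter whose null energy takes both signs, and they make no claim about the stability of the solutions.

## Appendix: Energy density, pressures and differential identities

For the metric (2.1), the Einstein equations are
$$8\pi\rho=\frac{1-fR'^2}{R^2}-\frac{f'R'+2fR''}{R},\qquad 8\pi p_r=\frac{fR'^2-1}{R^2}+\frac{f'R'}{R},\qquad 8\pi p_t=\frac{f''}2+\frac{f'R'+fR''}{R}.$$
Adding the first to each of the others, and using $R^4U'=R^2f'-2fRR'$, gives (2.4). The second equation, with $k=fR'^2-\frac12RR'f'$ and $U\gamma^2=fR'^2$, gives the first equality in (3.16). The second equality follows from (3.12).

Since $d/dw=-R^2d/dr$ and $(R^2P)'=1-\sigma_t$, we obtain (3.2). Consequently
$$\dot k=\gamma(k-1)+\gamma\sigma_t+P\sigma_r,\qquad \dot R=-\gamma R ,$$
and these give (3.9).

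For (3.10), use $\chi_k\equiv d\chi/dk=2(2-k)/[3(1-k)^3]$ in
$$\dot H=P\big[2+2(2k-1)\chi+k(k-1)\chi_k\big]+P(2\chi+k\chi_k)\sigma_t+P^3\chi_k\sigma_r .$$
The first bracket vanishes because $3(1-k)^2+(2k-1)(3-2k)-k(2-k)=0$. The coefficient of $\sigma_t$ follows from $2\chi+k\chi_k=2(3-3k+k^2)/[3(1-k)^3]$.

For (3.18), differentiating (3.17) gives
$$\dot Q=\gamma\Big[-2k-2(E-U)\gamma^2+\tfrac23(k-1)(1-x^3)\Big]+2S .$$
Since $x\,\partial_xQ=-2x^2+2(1-k)x^3$, the bracket equals $x\,\partial_xQ-2Q$.
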